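\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\Sp{{\mathbb S}^3}
\def\Ag{{\mathcal A}}\def\Dg{{\mathcal D}}\def\Eg{{\mathcal E}}
\def\Gg{{\mathcal G}}\def\Hg{{\mathcal H}}\def\Mg{{\mathcal M}}
\def\Ng{{\mathcal N}}\def\Rg{{\mathcal R}}\def\Sg{{\mathcal S}}
\def\Tg{{\mathcal T}}\def\Ug{{\mathcal U}}\def\Wg{{\mathcal W}}
\def\Xg{{\mathcal X}}\def\Yg{{\mathcal Y}}
\def\Bf{{\mathfrak B}}\def\Ef{{\mathfrak E}}\def\Sf{{\mathfrak S}}
\def\lam{\lambda}\def\ep{\varepsilon}\def\ph{\varphi}\def\pa{\partial}
\def\lap{\Delta}\def\les{\lesssim}
\def\jb#1{\langle #1\rangle}
\def\Uin{U^{\rm in}}\def\Uout{U^{\rm out}}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}

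\begin{document}

\title[Wave operators for $\lap^2+V$ on $\R^4$ with optimal decay]
{The $L^p$-boundedness of wave operators for fourth order
Schr\"odinger operators on $\R^4$ under the optimal decay condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all $p\in(1,\infty)$ for which the wave operators for
$\lap^2+V$ on $\R^4$ are bounded in $L^p$, assuming only that
$V=o(|x|^{-4})$ in an averaged sense. No spectral assumption is made.
These $p$ form one of the intervals $(1,2]$, $(1,4)$, $(1,4]$,
$(1,\infty)$, according to the decay of the zero energy solutions.
The condition on $V$ is optimal: there is a smooth $V=O(|x|^{-4})$
whose wave operators are unbounded in $L^p$ for every $p\ne2$.
\end{abstract}

\maketitle

\section{Introduction}

We consider $H=\lap^2+V$ in $L^2(\R^4)$ with a real potential $V$.
Let $A_0=\{|x|<1\}$ and $A_i=\{2^{i-1}\le|x|<2^i\}$ for $i\ge1$. For an
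exponent $q>1$ with conjugate $q'$, put
$[f]_i=2^{4i/q'}\|f\|_{L^q(A_i)}$. Our only hypothesis is
\begin{equation}\label{V}
V\in L^q_{loc}(\R^4)\ \text{ and }\ \lim_{i\to\infty}[V]_i=0
\quad\text{for some }q>1 .
\end{equation}
For $i\ge1$, $[V]_i$ is comparable to the $L^q$ mean of $|x|^4V$ over
$A_i$. So \eqref{V} holds if $V\in L^q_{loc}$ and $V=o(|x|^{-4})$. By
H\"older's inequality it also holds, with a smaller $q$, if $V\in L^q$
and $\jb{x}^sV\in L^1$ for some $s>0$; here $\jb x=(1+|x|^2)^{1/2}$.
Condition \eqref{V} implies $V\in L^q(\R^4)$, and $H$ is the selfadjoint
operator with form domain $H^2(\R^4)$. The wave operators are the strong
limits
\[
W_\pm=\lim_{t\to\pm\infty}e^{itH}e^{-itH_0},\qquad H_0=\lap^2 .
\]
Since $f(H)W_\pm W_\pm^*=W_\pm f(H_0)W_\pm^*$, bounds for $W_\pm$ in $L^p$
carry estimates for Fourier multipliers over to functions of $H$.

The admissible $p$ depend on the decaying solutions at zero energy. For
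$k=1,2,3,4$ let
\[
\Ng_k=\{\ph\in C(\R^4)\colon(\lap^2+V)\ph=0,\
\ph=O(|x|^{-k+\ep})\text{ for all }\ep>0\}.
\]
These spaces have finite dimension (Lemma \ref{fred}). When $V$ decays
rapidly, $\Ng_1\setminus\Ng_2$ consists of the $p$-wave resonances,
$\Ng_2\setminus\Ng_3$ of the $d$-wave resonances, and $\Ng_3$ is the zero
energy eigenspace.

\begin{theorem}\label{main}
Suppose that $V$ satisfies \eqref{V}. Then $W_\pm$ exist, and:
\begin{enumerate}
\item They are bounded in $L^p(\R^4)$ for $1<p\le2$.
\item For $2<p<4$, they are bounded in $L^p(\R^4)$ if and only if
$\Ng_2=\Ng_3$.
\item They are bounded in $L^4(\R^4)$ if and only if
$\Ng_1\subset L^{4/3}(\R^4)$.
\item For $4<p<\infty$, they are bounded in $L^p(\R^4)$ if and only if
$\Ng_1=\Ng_4$.
\end{enumerate}
\end{theorem}

Positive eigenvalues of $H$ are allowed. No part of the theorem, not
even (1), survives if $o(|x|^{-4})$ is replaced by $O(|x|^{-4})$:

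\begin{theorem}\label{sharp}
There is a smooth radial $V\le0$ with
$|\pa^\alpha V(x)|\le C_\alpha\jb x^{-4-|\alpha|}$ for all $\alpha$, such
that $W_\pm$ are unbounded in $L^p(\R^4)$ for every
$p\in[1,\infty]\setminus\{2\}$.
\end{theorem}

\begin{proposition}\label{four}
Each of $(1,2]$, $(1,4)$, $(1,4]$ and $(1,\infty)$ is the set of all
$p\in(1,\infty)$ with $W_\pm$ bounded in $L^p$, for some smooth
$V=o(|x|^{-4})$.
\end{proposition}

The interval $(1,4]$ is a feature of critical decay. It cannot occur if
$[V]_i=O(2^{-si})$ for some $s>0$ (Remark \ref{power}). We do not decide
the endpoints under \eqref{V}: nothing is claimed for $p=1$, and for
$p=\infty$ we only obtain, by interpolation, unboundedness when
$\Ng_1\ne\Ng_4$.

The closest earlier results are the following two. Both assume that $H$
has no positive eigenvalues. Galtbayar and Yajima \cite{GY} assume
$\jb{\log|x|}^2\jb x^sV\in L^1\cap L^q$, with $s=8$, $12$ or $16$
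depending on the singularity at zero, which is classified as in
Green--Toprak \cite{GT}. They obtain boundedness for $1<p<\infty$ if
$\Ng_1=\{0\}$, for $1<p<4$ if there is no $d$-wave resonance, and for
$1<p\le2$ in general. They prove unboundedness for $p\ge4$ if there are
$p$-wave resonances and $\Ng_2=\{0\}$, and they leave the other negative
statements open. Cheng, Soffer, Wu and Yao \cite{CSWY} treat
$(-\lap)^m+V$ in even dimensions $n\le4m$. For $m=2$, $n=4$ they assume
$|V(x)|\le C\jb x^{-\beta}$ with $\beta>10+4{\bf k}$, where
$0\le{\bf k}\le4$ is the type of the singularity, and they prove in
addition that a $d$-wave resonance causes unboundedness for $p>2$.
Theorem \ref{main} contains these statements for $1<p<\infty$. It also
shows that the unboundedness for $p\ge4$ expected in \cite{GY} in the
presence of zero energy eigenfunctions holds, for the potentials
considered there, exactly when $\Ng_1\ne\Ng_4$.

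For other orders and dimensions see \cite{GG,EG,EGL,CSWYodd}; the effect
of positive eigenvalues is raised as an open question in \cite{EG}.
That faster decay of zero energy eigenfunctions widens the range of $p$
is known for $-\lap+V$ \cite{GG4,Y}. Scaling-critical potentials are
studied in \cite{B,BG} for $-\lap+V$ on $\R^3$, and in \cite{EGG2} for
higher order dispersive estimates. Counterexamples due to roughness or
to long-range behaviour of $V$ are given in \cite{EGG1} and \cite{HT}.

We now describe the proof and the plan of the paper. Under \eqref{V} the
resolvent expansions at zero used in \cite{GY,CSWY} are not available.
Instead we cut $W_\pm$ into dyadic frequency pieces and rescale each to
frequency one. After the preliminaries of \S2, we show in \S3 how to sum
such pieces. As in \cite{GY}, they are written as superpositions of
translates of a radial operator. In \S4 we treat high and intermediate
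energies in a Wiener algebra, a method introduced for such problems in
\cite{B,BG}. Positive eigenvalues are removed by adding the
eigenprojection, as in \cite{AHS}. At low energy the rescaled potential is
small except in a core which shrinks to the origin. In \S5 we control
solutions in the core by Fredholm theory in weighted spaces, in the
spirit of \cite{LM}. This gives a resolvent bound, uniform in the scale,
from which the positive part of Theorem \ref{main} follows in \S6. The
negative part is proved in \S7 by passing to the scaling limit. In \S8 we
prove Theorem \ref{sharp} by making the scattering matrix take
prescribed signs along long arithmetic progressions.

Since $W_+u=\overline{W_-\bar u}$, we consider only $W=W_-$. We write
$(f,g)=\int f\bar g\,dx$, $B_\rho=\{|x|<\rho\}$, and $A\les B$ for
$A\le CB$. The space
$\Dg_*=\{u\colon\hat u\in C_0^\infty(\R^4\setminus\{0\})\}$ is dense in
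$L^p$ for $1<p<\infty$. We fix a radial $\eta\in C_0^\infty(B_3)$ with
$0\le\eta\le1$ and $\eta=1$ on $B_2$, and set $\eta_\rho=\eta(\cdot/\rho)$.
We also fix $\chi\in C_0^\infty((1/2,2))$ with
$\sum_{j\in\mathbb Z}\chi(2^j\lam)=1$ for $\lam>0$, and put $I=[1/2,2]$.
Finally,
\[
\Lambda_ju(x)=u(2^{-j}x),\quad V_j(x)=2^{4j}V(2^jx),\quad
H_j=\lap^2+V_j .
\]
The wave operator for $H_j$ is $W_j=\Lambda_j^{-1}W\Lambda_j$.

\section{Preliminaries}

\subsection{Free resolvents}
The operator $G_\lam=(\lap^2-\lam^4-i0)^{-1}$ is convolution with
$G(\lam|x|)$, a function which we also denote by $G_\lam$. Here
(cf. \cite{GY})
\[
G(r)=\frac{iH^{(1)}_1(r)}{16\pi r}-\frac{K_1(r)}{8\pi^2r},\qquad
\Im G=\frac{J}{32\pi},\qquad
J(|x|)=\frac1{2\pi^2}\int_{\Sp}e^{ix\omega}d\omega .
\]
Let $N_0(x)=-(8\pi^2)^{-1}\log|x|$, so that $\lap^2N_0=\delta_0$. With a
real constant $c_0$,
\begin{equation}\label{small}
G(|x|)=N_0(x)+c_0+\frac{i}{32\pi}J(|x|)+O(|x|^4\log|x|)\qquad(x\to0),
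\end{equation}
and this may be differentiated. We can write $G=e^{ir}g(r)$ and
$J=\sum_\pm e^{\pm ir}g_\pm(r)$, where for all $n$
\begin{equation}\label{symb}
|(r\pa_r)^ng|\les\ell(r)\jb r^{-3/2},\quad
|(r\pa_r)^ng_\pm|\les\jb r^{-3/2},\quad \ell(r)=1+\log_+\frac1r .
\end{equation}
For $r\ge1$, each of $g,g_\pm$ is a multiple of $r^{-3/2}$ plus a symbol
of order $-5/2$.

We call $s$ \emph{outgoing} if $s=G_\lam F$ for a compactly supported
distribution $F$; then $F=(\lap^2-\lam^4)s$. Every compactly supported
distribution is outgoing, so this property depends only on $s$ near
infinity.

\subsection{Function spaces}
We may assume $q\le2$. Let $\Xg_\sigma$ be the space of continuous $\psi$
with finite norm $\sup\jb x^\sigma|\psi(x)|$, and let $\Yg_\sigma$ have
the norm $\sup_i2^{i\sigma}[f]_i$. Multiplication by $V$ maps
$\Xg_\sigma$ to $\Yg_\sigma$ with norm $\les\|V\|_{\Yg_0}$.

Fix $1<p<\infty$ and let $\nu_p=3|1/p-1/2|<3/2$. Choose $\delta>0$ so
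small that $\gamma=4\delta$ and $\nu=\nu_p+\delta$ satisfy
\[
\gamma<4/q',\qquad \delta<1/p',\qquad \nu+\gamma\le3/2 .
\]
H\"older's inequality gives
\begin{equation}\label{hold}
\int_{A_i}|x-y|^{-\gamma}|f(y)|\,dy\les(2^i+|x|)^{-\gamma}[f]_i .
\end{equation}
Hence, with $\|V\|_*=\sum_i2^{-\delta i}[V]_i$,
\begin{equation}\label{gain}
\int|x-y|^{-\gamma}\jb y^\delta|V(y)|\,dy\les\|V\|_*\jb x^{-2\delta}.
\end{equation}
Let $\Mg=L^1(\jb y^\delta dy)$, with dual $\Mg^*=\jb y^\delta L^\infty$.
By \eqref{gain}, $G_\lam V\colon\Mg^*\to\Xg_{2\delta}$ is bounded and norm
continuous in $\lam$.

For a Banach space $Z$, let $\Ag(Z)$ consist of the restrictions to $I$ of
the functions $\int e^{i\lam t}f(t)\,dt$, normed by the infimum of
$\int\jb t^\nu\|f(t)\|_Zdt$ over all representations. It contains
$C^3(I;Z)$, and operator-valued $C^3$ functions act boundedly between
such spaces. The space $\Ag=\Ag(\mathbb C)$ is a Banach algebra, and by
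Wiener's lemma its nowhere vanishing elements are invertible. We have
$\Ag(\Mg)=L^1(\jb y^\delta dy;\Ag)$. By \eqref{symb} and
$\nu+\gamma\le3/2$,
\begin{equation}\label{GA}
\|\lam\mapsto G(\lam|x|)\|_\Ag\les|x|^{-\gamma}.
\end{equation}

We use the standard interior \emph{elliptic estimates}. Fix
$1<q_1<4/3$ such that $W^{3,q_1}\subset L^{q'}$ is locally compact. If
$s\in L^{q'}_{loc}(O)$, $(\lap^2+U)s=f$ in $O$, and $O'\Subset O$, then
\[
\|s\|_{W^{3,q_1}(O')}\les\|s\|_{L^1(O)}+\|f\|_{L^1(O)},\quad
\|s\|_{W^{4,q}(O')}\les\|s\|_{L^1(O)}+\|f\|_{L^q(O)},
\]
uniformly for $U$ bounded in $L^q(O)$. The embedding $W^{4,q}\subset C$ is
locally compact. Note that $V_j\to0$ in
$L^q_{loc}(\R^4\setminus\{0\})$ as $j\to\infty$.

\subsection{Stationary representation formula}
For $u\in\Dg_*$ we have $u=\int_0^\infty u_\lam\,d\lam$, where
\[
u_\lam(y)=\frac{\lam^3}{(2\pi)^2}\int_{\Sp}e^{i\lam y\omega}
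\hat u(\lam\omega)\,d\omega
=\frac{\lam^3}{8\pi^2}\int J(\lam|y-x|)u(x)\,dx=O(\jb y^{-3/2}).
\]

\begin{lemma}\label{stat}
Let $u\in\Dg_*$. Suppose that $\lam\mapsto\psi_\lam\in\Xg_{2\delta}$ is
continuous with compact support in $(0,\infty)$, and that
\begin{equation}\label{LS}
\psi_\lam=u_\lam-G_\lam V\psi_\lam .
\end{equation}
Then $Wu$ exists and equals $\int\psi_\lam\,d\lam$.
\end{lemma}

\begin{proof}
Let $w(t)=\int e^{-it\lam^4}\psi_\lam\,d\lam$. Put
$f_y(E)=\psi_\lam(y)/4\lam^3$ for $E=\lam^4$, and
$\check f_y(\tau)=\int e^{i\tau E}f_y(E)\,dE$. The Fourier transform of
$\int e^{-it\lam^4}\psi_\lam(y)G_\lam\,d\lam$ is a constant times
$\int_0^\infty e^{-i\tau|\xi|^4}\check f_y(\tau-t)\,d\tau$. Since $d\xi$
is a multiple of $d(|\xi|^4)\,d\omega$, the Plancherel and Minkowski
inequalities give
\[
\|w(t)-e^{-itH_0}u\|_2\les\int|V(y)|\,
\|\check f_y\|_{L^2(-t,\infty)}\,dy .
\]
As $\|\check f_y\|_2\les\jb y^{-2\delta}$, the right side is finite and
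tends to $0$ as $t\to-\infty$. The same bound shows that $w(t)$ is $C^1$
in $L^2$. In distributions, $iw'=(\lap^2+V)w$, and
$Vw\in L^q\subset H^{-2}$. Hence $w(t)\in H^2$ and $w(t)\in D(H)$. Thus
$w(t)=e^{-itH}w(0)$, and the lemma follows.
\end{proof}

\section{Integral operators}

For a measure $\mu$ on $\R\times\R^4\times\R^4$ define
\[
K(\mu)u(x)=\iint\chi(\lam)e^{i\lam t}G(\lam|x-y|)u_\lam(z)\,d\lam\,
d\mu(t,y,z).
\]
In the sums over $j$ below, only finitely many terms act nontrivially on
a given $u\in\Dg_*$. The point of the next lemma is that the loss is only
logarithmic in the size of the support; compare \cite{S}.

\begin{lemma}\label{sum}
Let $1<p<\infty$ and $n\ge1$. Suppose that the measures $\mu_j$ are
supported in $\{|t|,|y|,|z|\le2^n\}$ and satisfy
$\int\jb t^{\nu_p}d|\mu_j|\le1$. Then
$\sum_j\Lambda_jK(\mu_j)\Lambda_j^{-1}$ has norm at most $C_pn^2$ in
$L^p$.
\end{lemma}

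\begin{proof}
For the point mass at $(t,y,z)$, the kernel of $K$ at $(x,x')$ is
$k_t(r,s)$ with $r=|x-y|$, $s=|x'-z|$ and
\[
k_t(r,s)=\frac1{8\pi^2}\int e^{i\lam t}\chi(\lam)\lam^3G(\lam r)J(\lam s)
\,d\lam .
\]
Integration by parts and \eqref{symb} give, for every $M$,
\begin{equation}\label{kt}
|k_t(r,s)|\les\ell(r)\jb r^{-3/2}\jb s^{-3/2}\sum_\pm\jb{t+r\pm s}^{-M}.
\end{equation}
For either sign, $\jb r/\jb s$ and its inverse are
$\les\jb t\jb{t+r\pm s}$. Therefore
$r^{3/p}|k_t|s^{3/p'}\les\jb t^{\nu_p}\sum_\pm\jb{t+r\pm s}^{2-M}$. By
polar coordinates about $y$ and $z$ and Young's inequality, the kernel
has norm $\les\jb t^{\nu_p}$ in $L^p$. In the same way
$\|k_t(r,|\cdot|)\|_{p'}\les\ell(r)\jb t^{\nu_p}$ and
$\|k_t(|\cdot|,s)\|_p\les\jb t^{\nu_p}$.

Let $S_l=\{2^l\le|x|<2^{l+1}\}$ for $l\in\mathbb Z$, and let
$K_j^{l,l'}=1_{S_l}K(\mu_j)1_{S_{l'}}$. The three bounds just proved imply
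that, for some $\ep>0$,
\begin{equation}\label{block}
\|K_j^{l,l'}\|\les2^{-\ep(l_-+l'_-)},\qquad l_-=\max(-l,0).
\end{equation}
The sum of the right side over $\max(l,l')<2n+10$ is $O(n^2)$.

Suppose now that $\max(l,l')\ge2n+10$. If $|l-l'|\ge2$, then
$|t+r\pm s|\gtrsim2^{\max(l,l')}$, so \eqref{kt} gives
$\|K_j^{l,l'}\|\les2^{-\max(l,l')}$. The geometric mean of this bound and
\eqref{block} is summable in $l,l'$. If $|l-l'|\le1$, put $\theta=x/|x|$
and $\theta'=x'/|x'|$. Then $r=|x|-\theta y+O(2^{2n-l})$, and similarly
for $s$. Keeping the leading terms of $g$ and $g_-$, we find that the
kernel of $K_j^{l,l'}$ is
\begin{gather}\label{far}
(|x||x'|)^{-3/2}\kappa_j(|x|-|x'|;\theta,\theta'),\\
\kappa_j(\tau;\theta,\theta')=c\iint
e^{i\lam(\tau+t-\theta y+\theta'z)}\chi(\lam)\,d\lam\,d\mu_j ,\notag
\end{gather}
up to an error bounded by
$C2^{2n-4l}\int\jb{|x|-|x'|+t-\theta y+\theta'z}^{-2}d|\mu_j|$. By Schur's
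test the error has norm $\les2^{2n-l}$.

Thus, apart from the terms \eqref{far}, the blocks have norms at most
$E(l,l')$, where $E$ does not depend on $j$ and $\sum E(l,l')\les n^2$.
After rescaling and summing in $j$, they are dominated by the matrix
$\sum_jE(l-j,l'-j)$, whose norm in $\ell^p(\mathbb Z)$ is $\les n^2$.

The rescaled terms \eqref{far} live on $S_l\times S_{l'}$ with
$|l-l'|\le1$. There they add up to $(|x||x'|)^{-3/2}\kappa(|x|-|x'|)$,
where
$\kappa(\tau)=\sum_{j\le\max(l,l')-2n-10}2^{-j}
\kappa_j(2^{-j}\tau;\theta,\theta')$. Fix $\theta,\theta'$. The Fourier
transform of $\kappa$ is bounded. Also
$\|\kappa_j\|_1+\|\kappa_j'\|_1\les1$ and
$\int_{|\tau|>T}|\kappa_j|\,d\tau\les2^n/T$, so
\[
\int_{|\tau|>2|\sigma|}|\kappa(\tau-\sigma)-\kappa(\tau)|\,d\tau\les
\sum_j\min\Big(1,\frac{|\sigma|}{2^j},\frac{2^{n+j}}{|\sigma|}\Big)\les n .
\]
By the Calder\'on--Zygmund theorem, convolution with $\kappa$ has norm
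$\les n$ in $L^p(\R)$. Integrating in $\theta'$ and $\theta$ gives the same
bound from $L^p(S_{l'})$ to $L^p(S_l)$, which completes the proof.
\end{proof}

Let $\Wg(Z)=L^1(\jb z^\delta dz;\Ag(Z))$. For $\Theta\in\Wg(Z)$ put
$\Theta[u]_\lam=\int\Theta(\lam,z)u_\lam(z)\,dz\in Z$. A bounded operator
$\Ag(Z)\to\Ag(Z')$ maps $\Wg(Z)$ to $\Wg(Z')$ by acting for each fixed $z$.

\begin{proposition}\label{good}
Let $\{U_j\}$ be bounded in $\Yg_0$ and $\{\Theta_j\}$ bounded in
$\Wg(\Mg)$. Define
\[
\Gamma_ju=\int\chi(\lam)G_\lam(U_ju_\lam+\Theta_j[u]_\lam)\,d\lam .
\]
Then $\sum_j\Lambda_j\Gamma_j\Lambda_j^{-1}$ is bounded in $L^p$.
\end{proposition}

\begin{proof}
The part with $\Theta_j$ is $K(\mu_j)$, where
$\int\jb t^{\nu_p}(\jb t\jb y\jb z)^\delta d|\mu_j|\les1$. We split $\mu_j$
dyadically according to the size of $(t,y,z)$, and Lemma \ref{sum} bounds
the sum by $C\sum n^22^{-\delta n}$.

Let $T_i$ be the operator obtained from the other part by replacing each
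$U_j$ by $U_j1_{A_i}$. Lemma \ref{sum}, with measures carried by
$\{t=0,\ y=z\}$, gives $\|T_i\|\les(1+i)^2$ in every $L^p$, $1<p<\infty$. By
interpolation it suffices to show that $T_i$ has norm
$\les2^{-\gamma i/2}$ in $L^2$.

Put $v_j^2=2^{-4j}|\Lambda_j(U_j1_{A_i})|$, so $\|v_j\|_2\les1$. By
Schwarz' inequality, $|(T_iu,f)|^2$ is at most a constant times
\begin{equation}\label{CS}
\Big(\sum_j\int_{2^{-j}I}\|v_ju_\lam\|_2^2\,\frac{d\lam}{\lam^3}\Big)
\Big(\sum_j\sup_y\int_{2^{-j}I}|G_\lam^*f(y)|^2\lam^3d\lam\Big).
\end{equation}
For $\lam\in2^{-j}I$, \eqref{hold} and Schur's test show that the kernel
$v_j(y)J(\lam|y-y'|)v_j(y')$ has norm $\les2^{-\gamma i}$ in $L^2$. By the
$TT^*$ argument,
$\|v_ju_\lam\|_2^2\les2^{-\gamma i}\lam^6\|\hat u(\lam\cdot)\|_{L^2(\Sp)}^2$.
So the first factor is $\les2^{-\gamma i}\|u\|_2^2$.

Next, $G_\lam^*f(y)=\int_0^\infty F_y(E)(E-\lam^4+i0)^{-1}dE$, where
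$|F_y(E)|\les F(E):=\|\hat f(E^{1/4}\cdot)\|_{L^2(\Sp)}$ and
$\|F\|_{L^2(dE)}\les\|f\|_2$. On $|\log_2E+4j|\le8$ we use the $L^2$ bound
for the Hilbert transform; these intervals have bounded overlap. The
rest of the integral is $\les\int F(E)(E+\lam^4)^{-1}dE$, to which
Hilbert's inequality applies. Hence the second factor in \eqref{CS} is
$\les\|f\|_2^2$.
\end{proof}

\begin{lemma}\label{local}
Let $\varpi(x)=\min(|x|^\delta,|x|^{-\delta})$ and
$\tilde\chi\in C_0^\infty((1/2,2))$. Then
\[
\Big\|\int\tilde\chi(\lam)\Theta[u]_\lam\,d\lam\Big\|_Z
\les\|\Theta\|_{\Wg(Z)}\|\varpi u\|_p .
\]
\end{lemma}

\begin{proof}
We have $\int\tilde\chi e^{i\lam t}u_\lam(z)\,d\lam=\int k(x)u(x)\,dx$,
where $|k|\les\jb s^{-3/2}\jb{s-|t|}^{-M}$ and $s=|x-z|$. Since
$\delta p'<4$, it follows that
$\|k/\varpi\|_{p'}\les\jb t^{\nu}\jb z^\delta$.
\end{proof}

\section{High and intermediate energy estimates}

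The first lemma is a version of Agmon's bootstrap argument \cite{A}.

\begin{lemma}\label{decay}
If $\psi\in\Mg^*$ and $\psi=-G_\lam V\psi$, then $\psi\in\Xg_\sigma$ for all
$\sigma$, and $\bar\psi$ solves the same equation.
\end{lemma}

\begin{proof}
We have $\psi\in\Xg_{2\delta}$ and $F=V\psi\in\Yg_{2\delta}\subset L^1$.
Since $(G_\lam F,F)=-(\psi,V\psi)$ is real and $\Im G=J/32\pi$, the function
$\hat F$ vanishes on $|\xi|=\lam$. In particular $G_\lam F=G_\lam^*F$, which
gives the last assertion.

Let $|x|\ge1$ and $\theta=x/|x|$. Take a smooth $b$ on $[-1,1]$ with $b=1$
on $[1/4,1]$ and $b=0$ on $[-1,-1/4]$, and set
\[
G^\theta(z)=G(\lam|z|)-\frac{i}{32\pi^3}\int_{\Sp}e^{i\lam z\omega}
b(\omega\theta)\,d\omega .
\]
Then $\psi(x)=-\int G^\theta(x-y)F(y)\,dy$. By stationary phase,
$|G^\theta(z)|\les|z|^{-\gamma}$. In the cone $z\theta\ge|z|/2$, only the
stationary point $\omega=z/|z|$ contributes, and $b=1$ near it. The
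integral over $\Sp$ therefore has the same asymptotic expansion as the
$e^{i\lam|z|}$ part of $2\pi^2J(\lam|z|)$, namely
$2\pi^2H_1^{(1)}(\lam|z|)/\lam|z|$. So $G^\theta$ decreases rapidly in this
cone, which contains $x-y$ when $|y|\le|x|/2$. For $|y|>|x|/2$ we use
\eqref{hold}. Thus $\psi\in\Xg_\sigma$ implies
$\psi\in\Xg_{\sigma+\gamma}$, and we iterate.
\end{proof}

\begin{proposition}\label{high}
For every $j$ there is $\Theta_j\in\Wg(\Mg)$ with the following property.
For $u\in\Dg_*$, equation \eqref{LS} with $V_j$ in place of $V$ has a
solution $\psi_\lam\in\Xg_{2\delta}$, continuous in $\lam\in I$, such that
$V_j\psi_\lam=V_ju_\lam+\Theta_j[u]_\lam$. For each $j_0$, the norms
$\|\Theta_j\|$ and $\|V_j\|_{\Yg_0}$ are bounded for $j\le j_0$.
\end{proposition}

\begin{proof}
Write $V$ for $V_j$. A kernel $T(\lam,y,z)$ acts on $\Ag(\Mg)$ with norm at
most $|||T|||=\sup_z\jb z^{-\delta}\|T(\cdot,\cdot,z)\|_{\Ag(\Mg)}$. By
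\eqref{gain} and \eqref{GA},
\begin{equation}\label{VG}
\|V(\cdot)G(\lam|\cdot-z|)\|_{\Ag(\Mg)}\les\|V\|_*\jb z^{-2\delta}.
\end{equation}
If $1+VG$ is invertible on $\Ag(\Mg)$, then
$V\psi_\lam=Vu_\lam-(1+VG)^{-1}VGVu_\lam$. The last term has a kernel in
$\Wg(\Mg)$, by \eqref{VG} and
$\int\jb z^{-\delta}|V|\,dz\les\|V\|_*$. As $j\to-\infty$, $V_j$ is bounded
in $\Yg_0$ and $\|V_j\|_*\to0$, so the Neumann series applies with uniform
bounds.

It remains to treat one fixed $j$. By a partition of unity we may replace
$I$ by a small interval around a given $\lam_0$. The kernel $VG$ is a
limit in $|||\cdot|||$ of finite sums
\begin{equation}\label{rank}
\sum_mc_m(\lam)f_m(y)h_m(z),\qquad c_m\in\Ag,\ f_m\in\Mg,\ h_m\in L^\infty .
\end{equation}
Indeed, by \eqref{hold} and \eqref{VG}, the regions where $|y|$ or $|z|$ is
large or $|y-z|$ is small contribute little. After cutting them off, $G$
is smooth and can be approximated by polynomials. In particular $VG_\lam$
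is compact on $\Mg$.

So $\Eg=\{\psi\in\Mg^*\colon\psi=-G_{\lam_0}V\psi\}$ has finite dimension.
By Lemma \ref{decay}, the orthogonal projection $P$ onto $\Eg$ has a real,
rapidly decreasing kernel. Put $V'=V+P$. Then $V'G$ also satisfies
\eqref{VG} and is a limit of sums \eqref{rank}.

Suppose that $\psi\in\Xg_{2\delta}$ and $(\lap^2+V'-\lam^4)\psi=0$. Pairing
with $e\in\Eg$ gives $(\lam_0^4+1-\lam^4)(\psi,e)=0$, so $P\psi=0$ if $\lam$
is near $\lam_0$. Thus an element of the kernel of $1+G_{\lam_0}V'$ lies in
$\Eg$ and is orthogonal to $\Eg$. By the Fredholm alternative,
$1+V'G_\lam$ and its transpose $1+G_\lam V'$ are invertible for $\lam$ near
$\lam_0$. Moreover $\psi_\lam=(1+G_\lam V')^{-1}u_\lam$ satisfies
$P\psi_\lam=0$. Hence it solves \eqref{LS}, and
\begin{equation}\label{Vpsi}
V\psi_\lam=Vu_\lam+(1+V'G_\lam)^{-1}(Pu_\lam-V'G_\lam Vu_\lam).
\end{equation}

Write $V'G=T_0+T_1$ with $T_0$ as in \eqref{rank} and $|||T_1|||<1/2$. Then
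$1+V'G=(1+T_1)(1+\sum\tilde f_m\otimes h_m)$ with
$\tilde f_m\in\Ag(\Mg)$. The determinant of the second factor lies in $\Ag$
and does not vanish. By Wiener's lemma and Cramer's rule, $1+V'G$ is
invertible on $\Ag(\Mg)$. Now \eqref{Vpsi} has the required form.
\end{proof}

Together with Lemma \ref{stat}, this proves that $W$ exists on $\Dg_*$,
hence on $L^2$.

\section{Low energy estimates 1. Resonances}

\subsection{Zero energy solutions}

\begin{lemma}\label{fred}
Let $k\in\{1,2,3,4\}$ and $k-1<\sigma<k$. Then $\Ng_k$ has finite dimension
and equals $\{\ph\in\Xg_\sigma\colon H\ph=0\}$. For $\psi\in\Xg_\sigma$ with
$H\psi\in\Yg_\sigma$,
\begin{equation}\label{apriori}
\|\psi\|_{\Xg_\sigma}\les\|\lap^2\psi\|_{\Yg_\sigma},\qquad
\operatorname{dist}_{\Xg_\sigma}(\psi,\Ng_k)\les\|H\psi\|_{\Yg_\sigma}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gg_k$ be the operator with kernel
\[
N_0(x-y)-(1-\eta(x))\sum_{|\alpha|<k}\pa^\alpha N_0(x)
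\frac{(-y)^\alpha}{\alpha!}.
\]
For $|x|\ge3$ this is $O((|y|/|x|)^k)$ if $|y|\le|x|/2$, and
$O((|y|/|x|)^{k-1}+|\log(|x-y|/|x|)|)$ otherwise. Summing over the $A_i$
shows that $\Gg_k\colon\Yg_\sigma\to\Xg_\sigma$ is bounded.

For $|\alpha|<k$ we have
$\int\eta_\rho y^\alpha\lap^2\psi\,dy=O(\rho^{|\alpha|-\sigma})\to0$ as
$\rho\to\infty$. Hence $\Gg_k\lap^2\psi=N_0*\lap^2\psi$, and this equals
$\psi$ by Liouville's theorem. We obtain the first estimate and the identity
\begin{equation}\label{GkV}
(1+\Gg_kV)\psi=\Gg_kH\psi .
\end{equation}

Write $V=V'+V''$, with $V'$ compactly supported and $V''$ small in $\Yg_0$.
For $\sigma<\sigma'<k$, the operator $\Gg_kV'$ maps the unit ball of
$\Xg_\sigma$ to an equicontinuous bounded subset of $\Xg_{\sigma'}$. So
$\Gg_kV$ is compact on $\Xg_\sigma$, and the solutions of $H\ph=0$ in
$\Xg_\sigma$ form a finite dimensional space. They satisfy
$\ph=-(1+\Gg_kV'')^{-1}\Gg_kV'\ph$. The Neumann series converges in both
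$\Xg_\sigma$ and $\Xg_{\sigma'}$ if $V''$ is small enough, so $\ph\in\Ng_k$.

If the second estimate failed, there would be a bounded sequence $\psi_n$ at
distance $1$ from $\Ng_k$ with $H\psi_n\to0$. By \eqref{GkV} and compactness,
a subsequence would converge to an element of $\Ng_k$, which is absurd.
\end{proof}

\begin{remark}\label{power}
Suppose $[V]_i=O(2^{-si})$ with $s>0$, and let $\ph\in\Ng_3$. Then
$V\ph\in\Yg_\sigma$ for some $\sigma\in(3,4)$. Comparing $\Gg_3$ with $\Gg_4$
gives $\ph=h+O(|x|^{-\sigma})$, where $h$ is homogeneous of degree $-3$. So
$\ph\in L^{4/3}$ if and only if $\ph\in\Ng_4$. For such $V$, Theorem
\ref{main} gives the same answer for $p=4$ as for $p>4$.
\end{remark}

\begin{lemma}\label{core}
Let $k\in\{1,2\}$, $k-1<\sigma<k$, $0<\rho<\rho'$ and $j\ge0$. Suppose that
$H_js=f$ in $B_{\rho'}$, with $s$ continuous and $s,f\in L^2(B_{\rho'})$. Then
there is $\ph\in\Ng_k$ such that, with $C$ independent of $j$,
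\[
|s(x)-\ph(2^jx)|\le C|x|^{-\sigma}
(\|s\|_{L^2(B_{\rho'})}+\|f\|_{L^2(B_{\rho'})}),\qquad x\in B_\rho .
\]
\end{lemma}

\begin{proof}
Take $\zeta\in C_0^\infty(B_{\rho'})$ equal to $1$ on $B_\rho$, and put
$\tilde f=\zeta f+[\lap^2,\zeta]s$. The elliptic estimates on an annulus
bound $\|\tilde f\|_q$ by the two $L^2$ norms. The function
$\psi=\Lambda_j(\zeta s)$ satisfies $H\psi=2^{-4j}\Lambda_j\tilde f$, so
$\|H\psi\|_{\Yg_\sigma}\les2^{j\sigma}\|\tilde f\|_q$. Now apply
\eqref{apriori}.
\end{proof}

\subsection{Scaling limits}
Define the boundary form at the origin by
\[
\Omega(f,f')=\lim_{\rho\to0}([\lap^2,\eta_\rho]f,f').
\]
We need it for functions
\begin{equation}\label{type}
f=e+\beta_0G_\lam+\beta\cdot\nabla G_\lam,\qquad e\text{ smooth near }0,
\quad\beta_0\in\mathbb C,\ \beta\in\mathbb C^4 .
\end{equation}
Put $f_s=\beta_0N_0+\beta\cdot\nabla N_0$ and $f_r=f-f_s$. We also need
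$h=P(\pa)N_0$, where $P$ is a homogeneous polynomial of degree
$k\in\{1,2,3\}$. If $f$ and $f'$ are of the form \eqref{type}, possibly with
different $\lam$, then
\begin{align}
\Omega(f,f')&=(f_r,\lap^2f'_s)-(\lap^2f_s,f'_r),\label{Om1}\\
\Omega(f,h)&=\bar P(-\pa)f_r(0)\quad\text{if }k\le2\text{ or }\beta=0 .
\label{Om2}
\end{align}
Here $\bar P$ has the conjugate coefficients.

To see this, note that by \eqref{small}, $f_r$ is a polynomial of degree
$\le2$ plus $O(|x|^3\log|x|)$. If $\beta=0$, it is a polynomial of degree
$\le3$ plus $O(|x|^4\log|x|)$. These remainders do not contribute to the
limit. For two functions which are biharmonic off the origin, the quantity
under the limit does not depend on $\rho$. It vanishes for two such
polynomials. For two derivatives of $N_0$ it vanishes by letting
$\rho\to\infty$, or by skew-symmetry if both are $N_0$. The mixed terms are
found by integration by parts.

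From \eqref{Om1}, \eqref{small} and $J(r)=1-r^2/8+\cdots$ we obtain
\begin{equation}\label{flux}
\Omega(f,f)=\frac{i}{64\pi}(4|\beta_0|^2+\lam^2|\beta|^2)
\qquad\text{if }e(0)=0,\ \nabla e(0)=0 .
\end{equation}

\begin{lemma}\label{limit}
Let $j_n\to\infty$ and $\lam_n\to\lam\in I$. Let $s_n$ be continuous and
bounded in $L^2(B_1)$, and suppose that
$f_n=(H_{j_n}-\lam_n^4)s_n\to0$ in $L^2(B_1)$. Then a subsequence converges
in $L^2_{loc}(B_1)$, and in $W^{3,q}\cap C$ on compact subsets of
$B_1\setminus\{0\}$. The limit $s$ is of the form \eqref{type} with
$(\lap^2-\lam^4)e=0$. If $s'$ is the limit of another such sequence with the
same $j_n$, then $\Omega(s,s')=0$.
\end{lemma}

\begin{proof}
The elliptic estimates give the convergence away from $0$. We must exclude
concentration at $0$. By Lemma \ref{core},
$s_n=\Phi_n+O(|x|^{-3/2})$ on $B_{1/2}$, where $\Phi_n=\ph_n(2^{j_n}\cdot)$ and
$\ph_n\in\Ng_2$. Since $|x|^{-3/2}\in L^2(B_1)$, the $\Phi_n$ are bounded in
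$L^2(B_{1/2})$. It suffices to show that they tend to $0$ in $L^2$ near the
origin.

Let $\zeta=\eta_{1/8}$, and apply the first estimate of \eqref{apriori} to
$\Psi_n=(1-\zeta)\Phi_n$. Since $V_{j_n}1_{|x|\ge1/4}\to0$ in $\Yg_0$, we get
$\|\Psi_n\|_{\Xg_{3/2}}\les o(1)\|\Psi_n\|_{\Xg_{3/2}}+1$. Thus every limit $h$
of $\Phi_n$ in $C(\R^4\setminus\{0\})$ is biharmonic off $0$, square integrable
near $0$, and $O(|x|^{-3/2})$ at infinity. Now
$\pa^\alpha\delta_0\in H^{-4}$ only for $|\alpha|\le1$. So $h$ is a
combination of $N_0$, $\nabla N_0$ and a polynomial, and its decay forces
$h=0$.

Therefore $\Phi_n\to0$ locally uniformly off the origin. It follows that
$(\zeta(s_n-\Phi_n),\Phi_n)\to0$. Since $H_{j_n}\Phi_n=0$, Green's formula gives
\[
\lam_n^4(\zeta s_n,\Phi_n)=-([\lap^2,\zeta]s_n,\Phi_n)-(\zeta f_n,\Phi_n)\to0 .
\]
Hence $\int\zeta|\Phi_n|^2dx\to0$, as required.

The distribution $(\lap^2-\lam^4)s\in H^{-4}_{loc}$ is supported at $0$, which
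gives \eqref{type}. Finally, Green's formula for $s_n$ and $s_n'$ yields in the
limit $([\lap^2,\eta_\rho]s,s')=(\lam'^4-\lam^4)(\eta_\rho s,s')$, and we let
$\rho\to0$.
\end{proof}

\section{Low energy estimates 2. Boundedness}

Let $\Uin=V_j1_{B_7}$ and $\Uout=V_j-\Uin$. As $j\to\infty$, $\Uout\to0$ in
$\Yg_0$. Introduce the Banach spaces
\begin{gather*}
\Sf=\{f\in L^1(B_{18})\colon f|_{B_1}\in L^2\},\qquad
\Ef=L^2(B_{18})\cap W^{3,q_1}(B_{18}\setminus\bar B_1),\\
\Bf=C^3(\bar B_6)\cap L^{q'}(B_7).
\end{gather*}
Elements of $\Sf$ are extended by zero.

\subsection{A uniform resolvent bound}

\begin{lemma}\label{res}
For large $j$, $\lam\in I$ and $f\in\Sf$, the equation
$(\lap^2+\Uin-\lam^4)s=f$ has a unique outgoing solution
$s=\Rg_\lam f\in L^{q'}_{loc}$. The operator $\Rg_\lam\colon\Sf\to\Ef$ is $C^3$
in $\lam\in I$, with bounds independent of $j$.
\end{lemma}

\begin{proof}
An outgoing solution satisfies
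\begin{equation}\label{ext}
(1-\eta)s=G_\lam\big((1-\eta)(f-\Uin s)-[\lap^2,\eta]s\big).
\end{equation}
This and the elliptic estimates give
$\|s\|_\Ef\les\|s\|_{L^2(B_{18})}+\|f\|_\Sf$.

We claim that $\|s\|_\Ef\les\|f\|_\Sf$ for large $j$. Otherwise there are
$j_n\to\infty$, $\lam_n\to\lam$ and solutions $s_n$ with
$\|s_n\|_{L^2(B_{18})}=1$ and $\|f_n\|_\Sf\to0$. By Lemma \ref{limit} near $0$,
and by the bound in $\Ef$ elsewhere, a subsequence converges in $L^2(B_{18})$ to
some $s\ne0$. By \eqref{ext}, $s$ extends to an outgoing solution of the free
equation on $\R^4\setminus\{0\}$. Thus
$s=\beta_0G_\lam+\beta\cdot\nabla G_\lam$. But $\Omega(s,s)=0$, and
\eqref{flux} gives $s=0$. This proves the claim. Existence follows from the
Fredholm alternative, as $G_\lam\Uin$ is compact on $L^{q'}(B_7)$.

For the derivatives we use a standard gluing construction (cf. \cite{V}). Fix
$\lam_0$, and put $Qf=(1-\eta_4)f-[\lap^2,\eta_4]\Rg_{\lam_0}f$. Then
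$Q\colon\Sf\to L^1(B_{18})$ is uniformly bounded and
$(1-\eta_4)\Rg_{\lam_0}f=G_{\lam_0}Qf$. The function
\[
E_\lam f=\Rg_{\lam_0}f+(1-\eta_6)(G_\lam-G_{\lam_0})Qf
\]
equals $G_\lam Qf$ outside $B_{18}$, so it is outgoing at $\lam$. A direct
computation gives $(\lap^2+\Uin-\lam^4)E_\lam f=(1+Z_\lam)f$, where
\[
Z_\lam=(\lam_0^4-\lam^4)\eta_6\Rg_{\lam_0}
-[\lap^2,\eta_6](G_\lam-G_{\lam_0})Q .
\]
Both $E_\lam\colon\Sf\to\Ef$ and $Z_\lam\colon\Sf\to\Sf$ are smooth in $\lam$,
uniformly in $j$, and $Z_{\lam_0}=0$. Hence
$\Rg_\lam=E_\lam(1+Z_\lam)^{-1}$ near $\lam_0$, and the lemma follows.
\end{proof}

\begin{proposition}\label{low}
There is $j_0$ such that, for $j\ge j_0$ and $\lam\in I$, equation \eqref{LS}
for $V_j$ has a unique solution in $\Xg_{2\delta}$. It satisfies
\[
\psi_\lam=u_\lam-G_\lam(\Uout u_\lam+\Theta_j[u]_\lam)+\eta\psi_\lam,\qquad
\psi_\lam|_{B_4}=\Theta_j'[u]_\lam ,
\]
where $\{\Theta_j\}$ is bounded in $\Wg(\Mg)$ and $\{\Theta_j'\}$ is bounded in
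$\Wg(L^2(B_4))$.
\end{proposition}

\begin{proof}
Let $\psi$ be a solution. Put $F=\Uout\psi$ and $b=u_\lam-G_\lam F$. Then $b$
solves the free equation in $B_7$, and $b|_{B_7}\in\Bf$. The function
$\psi-(1-\eta_2)b=-G_\lam\Uin\psi+\eta_2b$ is outgoing. Applying
$\lap^2+\Uin-\lam^4$ to it, we find that on $B_7$
\begin{equation}\label{S}
\psi=\Sg_\lam b:=(1-\eta_2)b+
\Rg_\lam\big([\lap^2,\eta_2]b-\Uin(1-\eta_2)b\big).
\end{equation}
Define $\Tg_\lam b=(1-\eta)\Uin\Sg_\lam b+[\lap^2,\eta]\Sg_\lam b$. By Lemma
\ref{res}, $\Sg_\lam\colon\Bf\to L^2(B_4)$ and $\Tg_\lam\colon\Bf\to L^1(B_7)$
are $C^3$ in $\lam$, uniformly in $j$. Subtracting the identity
$\eta\psi=G_\lam(\lap^2-\lam^4)(\eta\psi)$ from \eqref{LS} gives
\begin{equation}\label{out}
(1-\eta)\psi=u_\lam-G_\lam(F+\Tg_\lam b).
\end{equation}
Multiply by $\Uout$, and put $T=\Uout G_\lam(1-\Tg_\lam G_\lam)$. We obtain
\begin{equation}\label{F}
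(1+T)(F-\Uout u_\lam)=-T\Uout u_\lam-\Uout G_\lam\Tg_\lam u_\lam .
\end{equation}

For $|z|\ge7$ we have $\|G(\lam|\cdot-z|)\|_{\Ag(\Bf)}\les|z|^{-\gamma}$. With
\eqref{VG}, this shows that the kernel of $T$ satisfies
$\|T(\cdot,\cdot,z)\|_{\Ag(\Mg)}\les\|\Uout\|_*\jb z^{-2\delta}$ for
$|z|\ge7$. So, for large $j$, $1+T$ is inverted by the Neumann series on
functions vanishing in $B_7$, both in $\Ag(\Mg)$ and for fixed $\lam$. If
$u_\lam=0$, it follows that $F=0$, $b=0$ and $\psi=0$. This is uniqueness;
existence was shown in Proposition \ref{high}.

On $B_7$ we have $u_\lam=G_\lam[\lap^2,\eta_4]u_\lam$. After integration by
parts, this represents $u_\lam|_{B_7}$ by a fixed kernel in $\Wg(\Bf)$. Hence
the right side of \eqref{F}, and with it $F-\Uout u_\lam$, is represented by a
kernel of norm $\les\|\Uout\|_*$ in $\Wg(\Mg)$. Then $b$ is represented by a
kernel which is bounded in $\Wg(\Bf)$. Now \eqref{out} and \eqref{S} give the
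two formulas.
\end{proof}

\subsection{Proof of the positive part of Theorem \ref{main}}
Let $u\in\Dg_*$. Put $w_j=W\chi(2^j|D|)u$, $R=2^j$ and
$d_j=\|u\,\Lambda_j\varpi\|_p$, so that $\|d\|_{\ell^p}\les\|u\|_p$. We use
Proposition \ref{high} for $j<j_0$ and Proposition \ref{low} for $j\ge j_0$;
we are free to increase $j_0$. By Lemma \ref{stat},
\[
Wu=u-\sum_j\Lambda_j\Gamma_j\Lambda_j^{-1}u+\sum_{j\ge j_0}\eta_Rw_j ,
\]
and Proposition \ref{good} applies to the first sum. It remains to estimate
the second.

Let $w_j^\pm=W(R^4\lap^2)^{\pm1}\chi(R|D|)u$. Then $R^4Hw_j=w_j^+$ and
$R^4Hw_j^-=w_j$. Proposition \ref{low} and Lemma \ref{local} give
\begin{equation}\label{wj}
\|\Lambda_j^{-1}w\|_{L^2(B_4)}\les R^{-4/p}d_j\qquad
\text{for }w=w_j,\ w_j^+,\ w_j^- .
\end{equation}

\emph{The case $1<p<2$.} By \eqref{wj} and H\"older's inequality,
$\|\eta_Rw_j\|_{L^p(A_i)}\les2^{-(j-i)(4/p-2)}d_j$, and the left side is zero
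for $i>j+2$. Young's inequality for sequences bounds the sum by
$C\|d\|_{\ell^p}$. The case $p=2$ is trivial, so (1) is proved.

\emph{The case $2<p<\infty$.} Let $k=2$ if $p<4$, and $k=1$ if $p\ge4$. Each of
the conditions in (2), (3), (4) implies $\Ng_k\subset L^{p'}$. Then also
$\Ng_k\subset L^2\cap L^p$. Choose $k-1<\sigma<4/p$, and put
$\ep=4/p-\sigma$. By Lemma \ref{core} and \eqref{wj} there are $\ph_j\in\Ng_k$
such that $r_j=\eta_R(w_j-\ph_j)$ satisfies
$|r_j(x)|\les R^{-4/p}d_j|x/R|^{-\sigma}$. Thus
\begin{equation}\label{rj}
\|r_j\|_{L^p(A_i)}\les2^{-\ep(j-i)}d_j\qquad(i\le j+2),
\end{equation}
and $\|\sum r_j\|_p\les\|u\|_p$ as before.

Let $\ph\in\Ng_k$. Green's formula gives
$(\eta_Rw_j,\ph)=-R^4([\lap^2,\eta_R]w_j^-,\ph)$. By \eqref{wj} and the elliptic
estimates for the rescaled functions on $\{1<|x|<4\}$, this is
$\les d_j\|\ph\|_{L^{p'}(A_{j+1}\cup A_{j+2})}$. Combining this with
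\eqref{rj}, we get
\[
|(\eta_R\ph_j,\ph)|\les d_j\sum_{i\le j+2}2^{-\ep(j-i)}\|\ph\|_{L^{p'}(A_i)} .
\]
By Young's and H\"older's inequalities, the sum of the right side over $j$ is
$\les\|u\|_p\|\ph\|_{p'}$. For large $j$ the forms $(\eta_R\,\cdot,\cdot)$ are
uniformly positive definite on the finite dimensional space $\Ng_k$. Letting
$\ph$ run through a basis, we obtain $\sum_j\|\ph_j\|_p\les\|u\|_p$. Hence $W$ is
bounded in $L^p$. \qed

\section{Unboundedness}

Throughout this section we assume that $2<p<\infty$ and that $W$ is bounded in
$L^p$. All $W_j$ then have the same norm.

\subsection{Limits of scattering solutions}
For $g\in C^\infty(\Sp)$ let
$e_\lam(x)=\int e^{i\lam x\omega}g(\omega)\,d\omega$. For $j\ge j_0$ let
$\psi^j_\lam$ solve $\psi^j_\lam=e_\lam-G_\lam V_j\psi^j_\lam$. If
$a\in C_0^\infty((1/2,2))$, then
\begin{equation}\label{test}
u=\int a(\lam)e_\lam\,d\lam\in\Dg_*,\qquad
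W_ju=\int a(\lam)\psi_\lam^j\,d\lam .
\end{equation}

\begin{lemma}\label{conv}
Every sequence $j_n\to\infty$ has a subsequence along which $\psi_\lam^j$
converges, in the sense of Lemma \ref{limit} and uniformly for $\lam\in I$, to
\[
\psi_\lam=e_\lam+\beta_0(\lam)G_\lam+\beta(\lam)\cdot\nabla G_\lam .
\]
The coefficients are continuous, and $\Omega(\psi_\lam,\psi_{\lam'})=0$ for
$\lam,\lam'\in I$. If $p\ge4$, then $\beta\equiv0$.
\end{lemma}

\begin{proof}
In the proof of Proposition \ref{low}, with $u_\lam=e_\lam$, we have $F\to0$ in
$\Mg$ and $b\to e_\lam$ in $\Bf$, uniformly in $\lam$. So
$\psi_\lam^j=\Sg_\lam e_\lam+o(1)$ in $L^2(B_4)$, and $\Sg_\lam e_\lam$ is
bounded and Lipschitz in $\lam$, uniformly in $j$. Lemma \ref{limit}, the
elliptic estimates and the Arzel\`a--Ascoli argument give the convergence. By
\eqref{out}, $\psi_\lam-e_\lam$ is outgoing, which gives the stated form.

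By \eqref{test} and Fatou's lemma, $\int a\psi_\lam\,d\lam$ is in $L^p$ near
$0$. Its leading term there is $(\int a\beta\,d\lam)\cdot\nabla N_0$. If
$p\ge4$, this forces $\int a\beta\,d\lam=0$ for all $a$.
\end{proof}

\subsection{Limits of zero energy solutions}
We use a discrete version of P\'olya peaks. Let $0\ne\ph\in\Ng_k$ with
$k\in\{1,2,3\}$, and let $0<\ep\le1/4$. Put $m_i=2^{ki}\sup_{A_i}|\ph|$. Call $j$
a \emph{peak} if $m_i\le2^{\ep|i-j|}m_j$ for all $i\ge0$.

Since $m_j=O(2^{\ep j/2})$, for each $i$ the quantity $2^{-\ep|i-j|}m_j$ attains
its maximum at some $j$. By the triangle inequality this $j$ is a peak. Thus
\begin{equation}\label{peak}
m_i\le\sup_{j\text{ peak}}2^{-\ep|i-j|}m_j .
\end{equation}
If there are only finitely many peaks, then $\ph\in\Xg_{k+\ep}$, so
$\ph\in\Ng_{k+1}$ by Lemma \ref{fred}.

For a peak $j\ge1$ let $\Phi_j(x)=2^{kj}m_j^{-1}\ph(2^jx)$. Then $H_j\Phi_j=0$,
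$\sup_{1/2\le|x|<1}|\Phi_j|=1$, and
\begin{equation}\label{Phi}
|\Phi_j(x)|\les\max(|x|^{-k-\ep},|x|^{-k+\ep}).
\end{equation}
Any sequence of peaks tending to infinity has a subsequence along which $\Phi_j$
converges locally uniformly off $0$. The limit $h\ne0$ is biharmonic off $0$ and
satisfies \eqref{Phi}. It is a finite sum of derivatives of $N_0$ and a
polynomial, so $h=P(\pa)N_0$ with $P\ne0$ homogeneous of degree $k$.

Green's formula gives
$\lam^4(\psi^j_\lam,\eta_\rho\Phi_j)=-([\lap^2,\eta_\rho]\psi^j_\lam,\Phi_j)$.
Suppose that $k\le2$ or $p\ge4$, so that \eqref{Om2} applies to $\psi_\lam$.
Passing to a subsequence as in Lemma \ref{conv}, we obtain
\begin{equation}\label{key}
\lim_{\rho\to0}\lim_{j}(W_ju,\eta_\rho\Phi_j)
=-\int a(\lam)\lam^{-4}\Omega(\psi_\lam,h)\,d\lam .
\end{equation}
If $k$ is odd and $p\ge4$, then $\beta=0$, and $G_\lam-N_0$ is even. So in this
case
\begin{equation}\label{odd}
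\Omega(\psi_\lam,h)=(-i\lam)^k\int_{\Sp}\overline{P(\omega)}g(\omega)\,d\omega .
\end{equation}

\begin{lemma}\label{nec}
If $k\in\{1,2,3\}$ and $4/p\le k<4/p'$, then $\Ng_k=\Ng_{k+1}$.
\end{lemma}

\begin{proof}
Suppose $\ph\in\Ng_k\setminus\Ng_{k+1}$, and take $\ep<4/p'-k$. There are
infinitely many peaks, so we obtain a limit $h=P(\pa)N_0$. Note that $k\ne2$
implies $p\ge4$. By \eqref{Phi},
\[
|(W_ju,\eta_\rho\Phi_j)|\les\|u\|_p\,\rho^{4/p'-k-\ep}.
\]
As $a$ is arbitrary, \eqref{key} shows that $\Omega(\psi_\lam,h)=0$ for all
$\lam\in I$, whatever $g$ is. For odd $k$ this contradicts \eqref{odd} with
$g=P$.

Let $k=2$, and write $P=P_2+c|\xi|^2$ with $P_2$ harmonic. If $P_2\ne0$, take
$g=P_2$. Then $e_\lam=O(|x|^2)$, so $\Omega(\psi_\lam,\psi_\lam)=0$ and
\eqref{flux} give $\psi_\lam=e_\lam$. Hence
$\Omega(\psi_\lam,h)=-\lam^2\|P_2\|^2_{L^2(\Sp)}\ne0$, a contradiction.

If $P_2=0$, take $g=1/2\pi^2$, so that $e_\lam=J(\lam|x|)$. By \eqref{Om2} and
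\eqref{small},
\[
0=\Omega(\psi_\lam,h)=-\bar c\lam^2\Big(1+\frac{i\beta_0}{32\pi}\Big).
\]
Thus $\beta_0=32\pi i$ and
$\psi_\lam=32\pi i\Re G_\lam+\beta\cdot\nabla G_\lam$. Now \eqref{Om1} gives
$0=\Omega(\psi_\lam,\psi_\lam)=i\lam^2|\beta|^2/64\pi$, so $\beta\equiv0$. But
then $\Omega(\psi_\lam,\psi_{\lam'})=128\log(\lam'/\lam)$, which is not zero for
$\lam\ne\lam'$. This contradicts Lemma \ref{conv}.
\end{proof}

Lemma \ref{nec} applies to $k=2$ for every $p>2$, and to $k=1,2,3$ for $p>4$.
This proves the necessity in (2) and (4).

\subsection{The exponent $p=4$}
Lemma \ref{nec} gives $\Ng_1=\Ng_3\subset L^2$. Let $0\ne\ph\in\Ng_3$, and take
$k=3$, $\ep=1/4$. Since $\|\ph\|_{L^{4/3}(A_i)}\les m_i$, by \eqref{peak} it
suffices to show that $\sum_{j\text{ peak}}m_j^{4/3}<\infty$.

As $\Ng_1$ has finite dimension, there is $f\in C_0^\infty$ with
$(\ph',f)=(\ph',\ph)$ for all $\ph'\in\Ng_1$. Fix $a\ge0$, $a\ne0$. Let $g$ run
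through a basis of the homogeneous cubic polynomials, let $u^g$ be given by
\eqref{test}, and put $u_j^g=2^{-j}\Lambda_ju^g$. Then
$\|u_j^g\|_{L^4(A_i)}\les2^{-|i-j|}$ for $j\ge0$, and $W^*f\in L^{4/3}$. Hence
$\sum_{j\ge0}|(Wu_j^g,f)|^{4/3}<\infty$. It is therefore enough to prove that, for
all large peaks $j$,
\begin{equation}\label{claim}
m_j\les\sum_g|(Wu_j^g,f)|+2^{-j/2}.
\end{equation}

Suppose not. Then the right side is $o(m_j)$ along a sequence of peaks tending to
infinity, and we may assume that $\Phi_j\to h=P(\pa)N_0$. Choose $g$ in the basis
so that \eqref{odd} is not zero, and write $u=u^g$, $u_j=u_j^g$, $R=2^j$. Lemma
\ref{core}, applied to $W_ju$ with $\sigma=1/4$, gives
\[
Wu_j=\ph_j+r_j,\qquad\ph_j\in\Ng_1,\qquad
|r_j(x)|\les R^{-1}|x/R|^{-1/4}\ \text{ on }B_{3R}.
\]
Since $\|Wu_j\|_4\les1$, the $\ph_j$ are bounded in $\Ng_1=\Ng_3$. In particular
$|\ph_j|\les\jb x^{-5/2}$. For $0<\rho<1$,
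\begin{align*}
(Wu_j,f)&=(\ph_j,\ph)+O(R^{-3/4})\\
&=(Wu_j,\eta_{\rho R}\ph)-(r_j,\eta_{\rho R}\ph)
+(\ph_j,(1-\eta_{\rho R})\ph)+O(R^{-3/4}).
\end{align*}
The first term in the last line equals $m_j(W_ju,\eta_\rho\Phi_j)$. By
\eqref{Phi}, the second is $O(m_j\rho^{1/2})$ and the third is
$O_\rho(m_jR^{-3/2})$. We divide by $m_j$, let $j\to\infty$ along a subsequence,
and then let $\rho\to0$. We find that \eqref{key} vanishes, contrary to
\eqref{odd} and the choice of $a$ and $g$. This proves \eqref{claim} and completes
the proof of Theorem \ref{main}. \qed

\section{Optimality of the decay condition}

On functions $f(r)Y_l$, where $r=|x|$ and $Y_l$ is a spherical harmonic of degree
$l$, the operator $\lap^2$ acts as
$r^{-4}((r\pa_r)^2-l^2)((r\pa_r)^2-(l+2)^2)$. For $l\ge1$, the kernel of
$\lap^{-2}$ with respect to $r^3dr$ is therefore $g_l(\log(r/r'))$, where
\begin{equation}\label{gl}
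\begin{split}
g_l(t)&=\frac1{2\pi}\int\frac{e^{it\tau}\,d\tau}{(\tau^2+l^2)(\tau^2+(l+2)^2)}\\
&=\frac1{8(l+1)}\Big(\frac{e^{-l|t|}}{l}-\frac{e^{-(l+2)|t|}}{l+2}\Big)>0 .
\end{split}
\end{equation}

\subsection{Prescribing the scattering matrix}
Fix a real $Y$ of degree $3$, normalized in $L^2(\Sp)$. Until the end of \S8.2,
all functions on which operators act have the form $f(r)Y$, and $\Hg$ is the
corresponding subspace of $L^2$. Put $e_\lam=r^{-1}J_4(\lam r)Y$ and
$c_\lam=\pi/4\lam^2$. The kernel of $G_\lam$ is
\begin{equation}\label{G3}
\frac1{2\lam^2rr'}\Big(\frac{i\pi}2J_4(\lam r_<)H_4^{(1)}(\lam r_>)
-I_4(\lam r_<)K_4(\lam r_>)\Big).
\end{equation}
For $r,r'\in[\ep,2\ep]$, the power series of the Bessel functions show that this
is the kernel of $\lap^{-2}+\lam^4\lap^{-4}$ up to $O(\ep^6\log\ep)$. The two
kernels are homogeneous of degrees $0$ and $4$. Here $\lap^{-4}$ is finite and
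positive definite on compactly supported $f\in\Hg$, because $\hat f=O(|\xi|^3)$.

Fix a radial $v\in C_0^\infty(\{1<|x|<2\})$ with $v\ge0$ and $v\ne0$. Put
$L_0=v\lap^{-2}v$ and $L_1=v\lap^{-4}v$. By \eqref{gl} and the Perron--Frobenius
theorem, the largest eigenvalue $\mu_0$ of $L_0$ is simple, with a unit eigenvector
$\xi_0$ whose radial factor is nonnegative. We have $\mu_1=(L_1\xi_0,\xi_0)>0$. Let
$\Ug$ be the set of finite sums
\begin{equation}\label{U}
U=-\sum_i\kappa_i\rho_i^{-4}v(x/\rho_i)^2,\qquad0<\kappa_i\le2/\mu_0,
\end{equation}
whose terms have disjoint supports.

For $U\in\Ug$, Proposition \ref{high} and projection onto the angular factor $Y$
give a solution of $\psi_\lam=e_\lam-G_\lam U\psi_\lam$ which is continuous in
$\lam\in I$. By \eqref{G3}, outside the support of $U$ and for large $r$,
\begin{equation}\label{Sdef}
\psi_\lam=\frac{Y}{2r}\big(H_4^{(2)}(\lam r)+S_U(\lam)H_4^{(1)}(\lam r)
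+d(\lam)K_4(\lam r)\big),
\end{equation}
with $S_U$ and $d$ continuous. Call $\lam$ \emph{regular} for $U$ if $1+G_\lam U$
is injective on functions $f(r)Y\in\Mg^*$. In that case
$\bar\psi_\lam-\overline{S_U}\psi_\lam$ is an outgoing solution and so vanishes.
Hence $|S_U|=1$ and $\psi_\lam=S_U\bar\psi_\lam$.

\begin{lemma}\label{flip}
Let $\Sigma\subset I$ be a finite set of regular points for $U\in\Ug$, and let
$\lam_*\in\Sigma$. For small $\ep>0$ there is $\kappa$ such that
$U'=U-\kappa\ep^{-4}v(x/\ep)^2\in\Ug$, the points of $\Sigma$ are regular for $U'$,
and
\[
S_{U'}(\lam_*)=-S_U(\lam_*),\qquad
S_{U'}(\lam)=S_U(\lam)+O(\ep^2)\quad(\lam\in\Sigma\setminus\{\lam_*\}).
\]
\end{lemma}

\begin{proof}
For $\lam\in\Sigma$ let $R_\lam=(1+G_\lam U)^{-1}G_\lam$. Its kernel is symmetric,
and
\[
\Im R_\lam=(1+G_\lam U)^{-1}(\Im G_\lam)(1+UG_\lam^*)^{-1}
=c_\lam(\cdot,\psi_\lam)\psi_\lam .
\]
By \eqref{G3}, for compactly supported $F$ the coefficient of
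$r^{-1}H_4^{(1)}(\lam r)Y$ in $R_\lam F$ at infinity is
$ic_\lam\int F\psi_\lam\,dx$.

Let $L(\lam)$ be the operator with kernel $v(r)R_\lam(\ep r,\ep r')v(r')$, and let
$\phi_\lam=v\,\psi_\lam(\ep\,\cdot)$, so that $\|\phi_\lam\|_2=O(\ep^3)$. The point
$\lam$ is regular for $U'$ if and only if $1-\kappa L(\lam)$ is invertible. In that
case the equation $\psi'_\lam=\psi_\lam-R_\lam(U'-U)\psi'_\lam$ gives
\begin{equation}\label{ratio}
S_{U'}(\lam)/S_U(\lam)=1+2i\kappa c_\lam
\big((1-\kappa L(\lam))^{-1}\phi_\lam,\phi_\lam\big).
\end{equation}
Since $U$ vanishes near $0$, the kernel of $R_\lam-G_\lam$ is $O(r^3r'^3)$ there.
Hence
\[
L(\lam)=L_0+\lam^4\ep^4L_1+O(\ep^5),\qquad
\Im L(\lam)=c_\lam(\cdot,\phi_\lam)\phi_\lam .
\]

Let $1/\kappa$ be the largest eigenvalue of $\Re L(\lam_*)$. It is simple, it equals
$\mu_0+\mu_1\lam_*^4\ep^4+O(\ep^5)$, and it has an eigenvector $\xi_\ep\to\xi_0$.
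For $\lam\ne\lam_*$, the spectrum of $L_0+\lam^4\ep^4L_1$ lies at distance
$\gtrsim\ep^4$ from $1/\kappa$. So $\|(1-\kappa L(\lam))^{-1}\|\les\ep^{-4}$, and
\eqref{ratio} is $1+O(\ep^2)$.

Now let $\lam=\lam_*$. The radial factor of $\psi_\lam$ is a nontrivial solution of
an ordinary differential equation. Near $0$ it is therefore a nontrivial combination
of $J_4(\lam r)/r$ and $I_4(\lam r)/r$, and it is asymptotic to a nonzero multiple
of $r^3$ or $r^5$. Hence $(\xi_\ep,\phi_\lam)\ne0$ for small $\ep$. A null vector of
$1-\kappa L$ is orthogonal to $\phi_\lam$, as we see by taking imaginary parts. It
is thus a multiple of $\xi_\ep$, and so is zero. Finally
$(1-\kappa L)\xi_\ep=-i\kappa c_\lam(\xi_\ep,\phi_\lam)\phi_\lam$, so \eqref{ratio}
equals $-1$.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}
Write $W(U)$ for the wave operator of $\lap^2+U$, and let $M_p(U)$ be the supremum
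of $\|W(U)u\|_p/\|u\|_p$ over $0\ne u\in\Dg_*\cap\Hg$. By interpolation with $L^2$
it suffices to consider $1<p<\infty$.

\emph{Step 1. There are $U_n\in\Ug$ with $M_p(U_n)\to\infty$ for all $p\ne2$.}
Let $U\in\Ug$ and $a\in C_0^\infty((1/2,2))$. Put
$\check a(\tau)=\int e^{i\lam\tau}a\,d\lam$ and
$u^T=\int\lam^{1/2}a(\lam)e^{-i\lam T}e_\lam\,d\lam$. By the asymptotics of $J_4$
and integration by parts,
$T^{3/2-3/p}\|u^T\|_p\to|c|\,\|Y\|_{L^p(\Sp)}\|\check a\|_p$ as $T\to\infty$, for an
absolute constant $c\ne0$. By \eqref{Sdef} and the Riemann--Lebesgue lemma, the
value of $T^{3/2}W(U)u^T$ at $r=T+\tau$ tends to $c\,(S_Ua)^\vee(\tau)Y$ for every
$\tau$. Fatou's lemma gives
\[
\|(S_Ua)^\vee\|_{L^p(\R)}\le M_p(U)\|\check a\|_{L^p(\R)} .
\]
Fix $\tilde\chi\in C_0^\infty((1/2,2))$ equal to $1$ on $[1,3/2]$. Then
$\tilde\chi S_U$ is a continuous multiplier of $L^p(\R)$ with norm $\les M_p(U)$.
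By de Leeuw's theorem \cite{dL}, the restriction of a continuous multiplier of
$L^p(\R)$ to an arithmetic progression is a multiplier of $L^p(\mathbb T)$ with no
greater norm. Put $\lam_m=1+m/2n$. It follows that
\begin{equation}\label{trig}
\Big\|\sum_{m=1}^nS_U(\lam_m)z_me^{imt}\Big\|_{L^p(\mathbb T)}\les
M_p(U)\Big\|\sum_{m=1}^nz_me^{imt}\Big\|_{L^p(\mathbb T)}
\end{equation}
for all $z_m\in\mathbb C$, uniformly in $n$ and $U$.

Let $\sigma_m=\pm1$ be the Rudin--Shapiro signs, for which
$|\sum_1^n\sigma_me^{imt}|\les n^{1/2}$. The $L^p$ norm of this polynomial is
comparable to $n^{1/2}$, while that of $\sum_1^ne^{imt}$ is comparable to
$n^{1-1/p}$. For $U=0$ all points are regular and $S_U=1$. Starting from $U=0$, we
apply Lemma \ref{flip} once for each $m$ with $\sigma_m=-1$. This gives $U_n\in\Ug$
with $|S_{U_n}(\lam_m)-\sigma_m|\le n^{-2}$ for $1\le m\le n$. Taking $z_m=1$ or
$z_m=\sigma_m$ in \eqref{trig}, we get $M_p(U_n)\gtrsim n^{|1/p-1/2|}$ for large $n$.

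\emph{Step 2. Lower semicontinuity.} Let $\varrho=|x|^{-9/2}+|x|^{-3}$ and
$U\in\Ug$. Let $V^{(n)}$ be bounded real radial potentials with
$\sup|V^{(n)}-U|/\varrho\to0$. We claim that $M_p(U)\le\liminf M_p(V^{(n)})$.

A Schwartz function $f\in\Hg$ is $O(|x|^3)$, so $\varrho f\in L^2$ and
$V^{(n)}f\to Uf$. These $f$ form a core for $\lap^2+U$ in $\Hg$. Hence the unitary
groups converge strongly on $\Hg$. For $u\in\Dg_*\cap\Hg$, the function
$e^{-itH_0}u$ and its derivatives decrease rapidly in $t$ on $|x|\le c|t|$, and it
vanishes to third order at $0$. So $\|\varrho e^{-itH_0}u\|_2\les\jb t^{-3}$. By
Cook's estimate, the limit defining $W(V^{(n)})u$ is uniform in $n$. Thus
$W(V^{(n)})u\to W(U)u$ in $L^2$, and the claim follows from Fatou's lemma.

\emph{Step 3. The potential.} Let $\tilde U_n$ be a sequence in which every
potential of Step 1 occurs infinitely often, and set
\[
V(x)=\sum_nR_n^{-4}\tilde U_n(x/R_n).
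\]
If $R_n$ increases fast enough, then $V$ is an infinite sum \eqref{U} with disjoint
supports in $|x|\ge1$. So $V\le0$ and $|\pa^\alpha V|\les\jb x^{-4-|\alpha|}$, and
$W(V)$ exists by Cook's method. Let $V^{(n)}=R_n^4V(R_n\cdot)$. Since
$|\tilde U_m(y)|\le C_m\min(|y|^{-9/2},|y|^{-3})$,
\[
\sup\frac{|V^{(n)}-\tilde U_n|}{\varrho}\le
\sum_{m<n}C_m\Big(\frac{R_m}{R_n}\Big)^{1/2}+\sum_{m>n}C_m\frac{R_n}{R_m}.
\]
We may choose the $R_n$ so that this tends to $0$. By scaling,
$M_p(V^{(n)})=M_p(V)$. Step 2 then gives $M_p(V)\ge M_p(U_n)$ for every $n$. Hence
$M_p(V)=\infty$ for $p\ne2$. \qed

\subsection{Proof of Proposition \ref{four}}
The interval $(1,\infty)$ occurs for $V=0$. Let $V^0=-\kappa v^2$, where $v$ is as
above, is supported in $1<r<1+h$, and satisfies $\int v^2r^3dr=1$. An element
$fY_l$ of $\Ng_1$ with $l\ge1$ corresponds to an eigenvector $vf$, with eigenvalue
$1/\kappa$, of the operator $L^{(l)}$ with kernel $v(r)g_l(\log(r/r'))v(r')$. By
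\eqref{gl}, $L^{(l)}$ decreases with $l$, the numbers $g_l(0)$ decrease strictly,
and $L^{(l)}=g_l(0)v\otimes v+O(h)$ for $l\le4$.

If $1/\kappa$ is the largest eigenvalue of $L^{(2)}$, then $f\sim cr^{-2}$ with
$c>0$. Thus $\Ng_2\ne\Ng_3$, and the interval is $(1,2]$.

Now let $1/\kappa$ be the largest eigenvalue of $L^{(3)}$. For small $h$ it is not
an eigenvalue of any other $L^{(l)}$. A radial $f\in\Ng_1$ satisfies
$f=\kappa N_0*(v^2f)$ and $\int v^2f\,dx=0$, by the proof of Lemma \ref{fred}. The
spherical means of $N_0(x-y)$ are Lipschitz for $1\le|x|,|y|\le2$. Hence
$\sup|f|\les h\sup|f|$ on the support of $v$, and $f=0$. Therefore $\Ng_1$ consists
of the functions $f_0Y_3$, where $f_0>0$ is fixed and $f_0=cr^{-3}-c'r^{-5}$ for
$r\ge2$, with $c>0$. The interval for $V^0$ is $(1,4)$.

Finally, for small $\tau>0$ put $f=f_0/(1+\tau(1-\eta)\log r)$. Let $V=V^0$ on
$B_2$, and $V=-\lap^2(fY_3)/(fY_3)$ elsewhere. This $V$ is smooth and radial, does
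not depend on the choice of $Y_3$, and satisfies
\[
|V-V^0|\les\frac{\tau\jb x^{-4}}{1+\tau\log\jb x}.
\]
In particular $V=o(|x|^{-4})$. By \eqref{apriori} for $V^0$, each $\ph\in\Ng_1(V)$
lies within $C\tau\|\ph\|_{\Xg_{1/2}}$ of $\Ng_1(V^0)$. So
$\dim\Ng_1(V)\le\dim\Ng_1(V^0)$, and $\Ng_1(V)$ consists exactly of the functions
$fY_3$. Since $f\sim c\,r^{-3}(\tau\log r)^{-1}$, we have
$\Ng_1=\Ng_3\subset L^{4/3}$ but $\Ng_1\ne\Ng_4$. By Theorem \ref{main} the interval
is $(1,4]$. \qed

\end{document}
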